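\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\HC}{\mathscr{H}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hS}{\widehat{S}}
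\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Two-sided ideals in affinoid enveloping algebras and other invariant completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the affinoid enveloping algebra of a split semisimple Lie algebra has the same two-sided ideals as the classical enveloping algebra with completed centre. This extends the affinoid Duflo theorem to all prime ideals and classifies the primitive ideals at every central character. Our main results hold for every Noetherian Banach completion on which the group acts analytically, over any non-archimedean field of characteristic $0$.
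\end{abstract}

\section{Introduction}

Ardakov and Wadsley asked in \cite[Question A]{AW2} whether Duflo's theorem remains true for affinoid enveloping algebras, and Stanciu \cite{Sta} proved that it does. In this paper we pass from primitive ideals to all two-sided ideals, and from affinoid enveloping algebras to all Noetherian completions that are invariant under the adjoint action. We start with the classical picture.

\subsection{The classical primitive spectrum}

Let $\g=\n^-\oplus\h\oplus\n$ be a split semisimple Lie algebra over a field $K$ of characteristic $0$. Let $\bo=\h\oplus\n$, let $U=U(\g)$ and let $Z$ be the centre of $U$. For $\lambda\in\h^*$ we have the Verma module $M(\lambda)$, its simple quotient $L(\lambda)$ and its central character $\chi_\lambda:Z\to K$.

\begin{theorem}[\cite{Du}, see also \cite{BG}]\label{classical}
If $K$ is algebraically closed, then every primitive ideal of $U$ equals $\Ann L(\lambda)$ for some $\lambda\in\h^*$.
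\end{theorem}

The inclusions between these annihilators are also known. They are described by the Kazhdan--Lusztig order; see \cite{Jan}.

\subsection{Affinoid enveloping algebras}

Suppose that $K$ is complete and discretely valued of mixed characteristic $(0,p)$, with valuation ring $R$ and uniformiser $\pi$. Let $G$ be the simply connected split semisimple group over $R$ whose Lie algebra $\g_R$ is a Chevalley lattice in $\g$. For $n\geq0$ the affinoid enveloping algebra is
$$\hU_n=\Big(\varprojlim_i U(\pi^n\g_R)/\pi^iU(\pi^n\g_R)\Big)\otimes_RK .$$
It is denoted $\widehat{U(\g)_{n,K}}$ in \cite{AW1,AW2,Sta}. Let $\Lambda_n$ be the set of $\lambda\in\h^*\otimes\overline K$ with $|\lambda(\pi^n\h_R)|\leq1$. Each $\lambda\in\Lambda_n\cap\h^*$ is the highest weight of a simple $\hU_n$-module $\widehat{L(\lambda)}$.

\begin{theorem}[{\cite[Theorems 7.7 and 8.4]{Sta}}]\label{stanciu}
Let $\mu\in\Lambda_n\cap\h^*$. Every prime ideal of $\hU_n$ containing $\ker\chi_\mu$ is the annihilator of some $\widehat{L(\lambda)}$. If $\chi_\mu$ is regular, then every two-sided ideal $I$ containing $\ker\chi_\mu$ is generated by $I\cap U$.
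\end{theorem}

The possibility that \emph{every} primitive ideal is controlled by $U$ in this way was raised in \cite[Section 1.4]{AW2}. Theorem \ref{stanciu} leaves this open at singular central characters, and it does not cover ideals without a central character. For the latter, $U$ is too small: in rank at least two the centre of $\hU_n$ has non-zero ideals meeting $Z$ trivially. Our first result says that completing the centre is the only correction needed.

Call an ideal $I$ \emph{$Z$-finite} if $I\cap Z$ has finite codimension in $Z$. Its \emph{central characters} are then the homomorphisms $Z\to\overline K$ that vanish on $I\cap Z$.

\begin{theorem}[Theorem \ref{affinoid}, Corollary \ref{annihilators} and Theorem \ref{duflo}]\label{mainA}
Let $p$ and $n\geq 0$ be arbitrary, and let $\hZ_n$ be the closure of $Z$ in $\hU_n$.
\begin{enumerate}[label=\roman*)]
\item The ring $\hZ_n\otimes_ZU$ embeds in $\hU_n$. Intersection and extension are inverse bijections between the two-sided ideals of these two rings, and they preserve products and prime ideals.
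\item The map $I\mapsto I\cap U$ is a bijection from the $Z$-finite ideals of $\hU_n$ to the $Z$-finite ideals of $U$ whose central characters lie in $\{\chi_\lambda:\lambda\in\Lambda_n\}$. Its inverse is $J\mapsto\hU_nJ$, and primitive ideals correspond to primitive ideals.
\item We have $\Ann\widehat{L(\lambda)}=\hU_n\Ann L(\lambda)$ for every $\lambda\in\Lambda_n\cap\h^*$.
\item Every prime ideal of $\hU_n$ is the annihilator of a simple highest weight module defined over a complete extension of $K$.
\end{enumerate}
\end{theorem}

Every primitive ideal of $\hU_n$ is $Z$-finite by the affinoid Quillen lemma; see \cite[Corollary 8.6]{AW1} for $n>0$ and the proof of \cite[Theorem 8.7]{Sta} in general. Thus part ii) identifies the whole primitive spectrum, as an ordered set, with an explicit part of the classical one. The affinoid Quillen lemma is not used in our proofs.

\subsection{Invariant completions}

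Now let $K$ be any field of characteristic $0$ that is complete for a non-trivial non-archimedean absolute value. An \emph{invariant completion} of $U$ is a Banach algebra $A$ together with a homomorphism $U\to A$ with dense image, such that the adjoint action of $G$ extends to an analytic action on $A$ (Definition \ref{invariant}). Besides $\hU_n$, the examples include the completed arithmetic distribution algebras of every finite level, due to Huyghe and Schmidt \cite{HS}. No Lie lattice or filtration is part of the data. We write $A^f$ for the subalgebra of $\ad\g$-finite elements and $Z(A)$ for the centre.

\begin{theorem}[Theorems \ref{control}, \ref{finitepart} and \ref{duflo}]\label{mainB}
Let $A$ be a left Noetherian invariant completion of $U$.
\begin{enumerate}[label=\roman*)]
\item The maps $I\mapsto I\cap A^f$ and $J\mapsto AJ$ are inverse bijections between the two-sided ideals of $A$ and those of $A^f$. They preserve products and prime ideals.
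\item We have $A^f=Z(A)U$. Every $Z$-finite ideal $I$ of $A$ is generated by $I\cap U$.
\item Every prime ideal of $A$ is the annihilator of a simple highest weight module defined over a complete extension of $K$. For a $Z$-finite prime ideal a finite extension suffices.
\end{enumerate}
\end{theorem}

Neither hypothesis on $A$ can be dropped. Part ii) fails without invariance, and part iii) fails for closed prime ideals without the Noetherian condition (Examples \ref{ex1} and \ref{ex2}). We do not know whether part iii) holds for the \emph{primitive} ideals of a non-Noetherian invariant completion.

\subsection{Strategy of the proof}

Averaging over $G$ does not produce $\ad$-finite elements in an ideal, because the invariant integral is $p$-adically unbounded. On $SL_2$, for example, it takes the value $1/(k+1)$ on $(x_{11}x_{22})^k$. Instead we regard an ideal as an equivariant bimodule and pass to its $\n$-coinvariants, where the weights are essentially bounded above. This passage goes back to \cite{Jos,BG,BoBr}, and it was brought to the affinoid setting in \cite{Sta}.

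We then prove a comparison theorem: after a localisation, the bimodule is recovered from its coinvariants by analytic induction from the Borel subgroup. Algebraic induction recovers the $\ad$-finite part, and the Beilinson--Bernstein theorem shows that this part is large enough. We work with all regular central characters at once, and we reach the singular ones by tensoring with finite dimensional modules. The outcome is similar in spirit to the formal GAGA theorems for quotient stacks in \cite{AHL}. We use neither Theorem \ref{stanciu} nor the affinoid localisation theorem of \cite{AW1}.

\medskip
\noindent\textbf{Structure of the paper}

Section \ref{secbackground} introduces invariant completions and their highest weight modules. Section \ref{secBB} is purely algebraic and treats localisation in families. In Section \ref{secglobal} we prove the comparison theorem. We deduce the controller theorem in Section \ref{seccontrol} and Duflo's theorem in Section \ref{secduflo}. Section \ref{secapplications} contains the affinoid case, two limit algebras and the counterexamples.

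\medskip
\noindent\textbf{Conventions}

Until Section \ref{secapplications}, $K$ is as in Theorem \ref{mainB} and $R$ is its valuation ring. We let $T\subset B\subset G$ be the $R$-subgroups corresponding to $\h\subset\bo$. We write $W$ for the Weyl group, $\rho$ for the half sum of the positive roots and $h_\alpha$ for the coroots. The letter $V$ always denotes a finite dimensional $\g$-module, or equivalently an algebraic representation of $G_K$. Unadorned tensor products are over $K$. Ideals are two-sided unless stated otherwise. We suppress the map $U\to A$ from the notation, so $I\cap U$ means the preimage of $I$.

\section{Background}\label{secbackground}

\subsection{Banach spaces and modules}

We use three standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A Banach space $E$ of countable type is finite dimensional or isomorphic to $c_0(K)$ \cite[Proposition 10.4]{Sch}. Hence every closed subspace of $E$ is an intersection of kernels of continuous functionals. Also, $E\cotimes-$ commutes with the cohomology of any complex of Banach spaces whose differentials have closed image.
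\item\label{B2} A continuous linear map of Banach spaces with non-meagre image is surjective and open. In particular, in a complex of Banach spaces with finite dimensional cohomology the differentials have closed image.
\item\label{B3} A finitely generated module over a left Noetherian Banach algebra has a unique Banach module topology. All its submodules are closed, and all module maps from it to a Banach module are continuous; see \cite[3.7.2--3.7.3]{BGR} and \cite[Proposition 2.1]{ST}.
\end{enumerate}

\subsection{Analytic representations}

For a smooth affine $R$-scheme $Y$, let $K\langle Y\rangle$ be the affinoid algebra obtained by completing $K[Y]$ with respect to the lattice $R[Y]$. For a Banach space $E$ put $E\langle Y\rangle=E\cotimes K\langle Y\rangle$. We write its elements as $E$-valued functions on $Y$.

\begin{definition}
Let $H$ be one of $G$, $B$, $T$. An \emph{analytic $H$-module} is a Banach space $M$ of countable type with a continuous, coassociative and counital map $M\to M\langle H\rangle$, written $m\mapsto(g\mapsto gm)$. The derived action of $x\in\Lie H_K$ is written $x*m$.
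\end{definition}

\begin{lemma}\label{analytic}
Let $M$ be an analytic $H$-module.
\begin{enumerate}[label=\roman*)]
\item A closed subspace stable under $\Lie H_K$ is an analytic submodule.
\item If a finite dimensional $\Lie H_K$-submodule of $M$ integrates to an algebraic representation of $H_K$, then $H$ acts on it by this representation.
\item There are continuous projections $m\mapsto m_\nu$ onto the weight spaces $M_\nu$ of $T$, and $m=\sum_\nu m_\nu$ for every $m\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The special fibre of $H$ is integral, so $K\langle H\rangle$ is a Noetherian domain. Its elements are therefore determined by their Taylor series at $1$. For a continuous functional $\phi$ on $M$, the Taylor series of $g\mapsto\phi(gm)$ is $u\mapsto\phi(u*m)$, where $u\in U(\Lie H_K)$. Together with \ref{B1}, this gives i) and ii). Part iii) holds because the characters of $T$ form an orthonormal basis of $K\langle T\rangle$.
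\end{proof}

For a $\g$-module $M$, let $M^f$ be the sum of its finite dimensional submodules. For an analytic $G$-module this notation, like $M^\g$, always refers to the action $*$. We have
\begin{equation}\label{fin}
M^f=\bigoplus_{V\text{ simple}}V\otimes(M\otimes V^*)^{\g},\qquad (M\otimes V)^f=M^f\otimes V .
\end{equation}
By the first formula, $(-)^f$ commutes with flat base change over any commutative ring acting on $M$ by $\g$-endomorphisms.

\subsection{Invariant completions and highest weight modules}

\begin{definition}\label{invariant}
An \emph{invariant completion} of $U$ is a unital Banach $K$-algebra $A$ together with a homomorphism $U\to A$ with dense image, such that the adjoint coaction $U\to U\otimes K[G]$ induces a continuous map $A\to A\langle G\rangle$.
\end{definition}

By density, $A$ is then an analytic $G$-module, the action respects products, and $x*a=[x,a]$. A quotient of $A$ by a closed ideal is again an invariant completion, by Lemma \ref{analytic}.

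\begin{example}\label{examples}
Let $K$ be discretely valued of mixed characteristic. If $U^\circ\subset U$ is a $G$-stable Noetherian $R$-subalgebra spanning $U$, then its $\pi$-adic completion tensored with $K$ is a Noetherian invariant completion. The choice $U^\circ=U(\pi^n\g_R)$ gives $\hU_n$. Another choice is the arithmetic distribution algebra $D^{(m)}(G)$, which is generated by the distributions on $G$ of order at most $p^m$ and is Noetherian \cite{HS}. We denote the resulting completion by $\widehat D^{(m)}$.
\end{example}

Let $A$ be an invariant completion and let $L$ be a complete valued extension of $K$. Then $A_L=A\cotimes L$ is an invariant completion of $U_L=U\otimes L$, which need not be Noetherian. For $\lambda\in\h_L^*$, viewed as a character of $\bo$, let $\widehat{M(\lambda)}$ be the quotient of $A_L$ by the closure of $\sum_{x\in\bo}A_L(x-\lambda(x))$. We call $\lambda$ \emph{bounded} if $\widehat{M(\lambda)}\neq0$. For $A=\hU_n$, the PBW theorem shows that this means $|\lambda(\pi^n\h_R)|\leq1$.

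The next lemma uses a familiar weight argument; compare \cite{FeLa} and \cite[Section 3]{Sta}.

\begin{lemma}\label{hw}
If $\lambda$ is bounded, then the $A_L$-module $\widehat{M(\lambda)}$ has a unique simple quotient $\widehat{L(\lambda)}$. It is a Banach module containing $L(\lambda)$ as a dense $U_L$-submodule.
\end{lemma}

\begin{proof}
Let $v_\lambda$ be the class of $1$. The module $\widehat{M(\lambda)}$ is an analytic $T$-module over $L$, with $h*m=hm-\lambda(h)m$ for $h\in\h$. Its weight zero space is $Lv_\lambda$, because $U_Lv_\lambda$ is dense. By Lemma \ref{analytic}, every proper closed submodule lies in the kernel of the projection onto $Lv_\lambda$. A dense submodule contains $av_\lambda$ for some $a$ with $\|a-1\|<1$, so it is the whole module. Hence there is a unique maximal submodule, and it is closed.

In the quotient, a proper $U_L$-submodule of $U_Lv_\lambda$ has no weight zero part. Its closure is thus a proper $A_L$-submodule, and so it is zero. Therefore $U_Lv_\lambda\cong L(\lambda)$.
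\end{proof}

\section{Beilinson--Bernstein localisation in families}\label{secBB}

\subsection{The equivalence of categories}

Let $S=U(\h)$, viewed as the ring of polynomial functions of $\mu\in\h^*$, and put $\xi=\mu-\rho$. Define $\gamma:Z\to S$ by $z-\gamma(z)\in\n U$. Then $\gamma$ identifies $Z$ with the $W$-invariant polynomials in $\xi$, and $S$ is free over $Z$. Let $\Sigma\subset S$ be the multiplicative set generated by the functions
$$\xi(h_\alpha)-j,\qquad \alpha>0,\quad j\in\mathbb Z_{\geq0},$$
and put $S^+=\Sigma^{-1}S$. The geometric points of $\Spec S^+$ are the regular antidominant $\xi$. By \cite[Section 3.5]{Hu} they have the following property:
\begin{equation}\label{antidominant}
\text{if $w\neq1$ and $w\xi-\xi$ lies in the root lattice, then $w\xi-\xi>0$.}
\end{equation}

Let $X=G_K/B_K$, and let $\underline\n\subset\underline\bo\subset\cO_X\otimes\g$ be the equivariant bundles with fibres $\n\subset\bo\subset\g$ at the base point. Let $\tD=(\cO_X\otimes U)/\underline\n(\cO_X\otimes U)$ be the universal sheaf of twisted differential operators. A $\tD$-module is a quasi-coherent sheaf with a compatible $\g$-action such that $\underline\n$ acts by zero. On such a sheaf $S$ acts by endomorphisms through $\underline\bo/\underline\n=\cO_X\otimes\h$, and $Z$ acts through $\gamma$. We have
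$$\Gamma(X,\tD)=S\otimes_ZU;$$
see \cite[Section 3.2]{BB2}. The following is the Beilinson--Bernstein theorem over the base $S^+$. We include the argument of \cite{BB} to show that it works over this base.

\begin{proposition}\label{BBfam}
The functor $\Gamma(X,-)$ is an equivalence from $\Sigma^{-1}\tD$-modules to $S^+\otimes_ZU$-modules.
\end{proposition}

\begin{proof}
Let $\cM$ be a $\Sigma^{-1}\tD$-module. Let $\cM(\eta)$ be its tensor product with the equivariant line bundle whose fibre at the base point has weight $\eta$. We let $S^+$ act on it through $\cM$, and $\g$ diagonally. Then $z\in Z$ acts as $\gamma(z)(\xi+\eta)$, so $\cM(\eta)$ is killed by the corresponding ideal $\mathfrak a_\eta\subset Z\otimes S^+$. The ideals $\mathfrak a_\eta$ and $\mathfrak a_{\eta'}$ are comaximal unless $\xi+\eta'\in W(\xi+\eta)$ for some regular antidominant $\xi$.

Let $V$ be simple with lowest weight $\nu$. There are a natural injection and a natural surjection
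$$i:\cM\to\cM(\nu)\otimes V^*,\qquad q:\cM\otimes V\to\cM(\nu).$$
The cokernel of $i$ is filtered by sheaves $\cM(\eta)$ with $\eta<0$, and $\xi+\eta\notin W\xi$ by \eqref{antidominant}. The kernel of $q$ is filtered by sheaves $\cM(\eta)$ with $\eta\neq\nu$ a weight of $V$. An equality $w(\xi+\eta)=\xi+\nu$ would give $w\xi-\xi=\nu-w\eta\leq0$, hence $w=1$ and $\eta=\nu$. Therefore $i$ and $q$ split as maps of sheaves of vector spaces.

A class in $H^j(X,\cM)$ with $j>0$ comes from a coherent $\cO_X$-submodule. By Serre vanishing it is killed by $i$ when $\nu$ is sufficiently antidominant, so it is zero. If $\cM\neq0$, then $\cM(\nu)$ has a non-zero section for some antidominant $\nu$, and the splitting of $q$ gives $\Gamma(X,\cM)\neq0$. Thus $\Sigma^{-1}\tD$ is a compact projective generator, which proves the claim.
\end{proof}

For a $\bo$-module $Q$ we write $H_i(Q)=H_i(\n,Q)$; this is an $S$-module. Let $x\in\bo$, with image $\bar x\in\h$, act on $Q\otimes S^+$ by $x\otimes1-1\otimes\bar x$. Let
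$$C_\bullet(Q)=\Lambda^\bullet\bo\otimes Q\otimes S^+$$
be the Chevalley--Eilenberg complex. We have $Q\otimes S\cong U(\bo)\otimes_{U(\n)}Q$, so Shapiro's lemma gives $S^+$-linear isomorphisms
\begin{equation}\label{shapiro}
H_i(C_\bullet(Q))\cong\Sigma^{-1}H_i(Q).
\end{equation}
For a $U$-module $Q$, put $\Delta Q=\Sigma^{-1}\tD\otimes_UQ$. We also have the $\cO_X$-linear complex $\mathcal C_\bullet(Q)=\Lambda^\bullet\underline\bo\otimes Q\otimes S^+$, whose fibre at the base point is $C_\bullet(Q)$.

\begin{corollary}\label{resolution}
For every $U$-module $Q$ we have $\Gamma(X,\Delta Q)=S^+\otimes_ZQ$, and $\mathcal C_\bullet(Q)$ is a resolution of $\Delta Q$.
\end{corollary}

\begin{proof}
The functor $\Delta$ is the composite of $S^+\otimes_Z-$ with the inverse of the equivalence in Proposition \ref{BBfam}. This gives the first claim and shows that $\Delta$ is exact. By Shapiro's lemma and the PBW theorem, applied in local trivialisations, $\mathcal C_\bullet(U)$ is a resolution of $\Sigma^{-1}\tD$ by flat right $U$-modules. Since $\Delta$ is exact, it remains a resolution after applying $-\otimes_UQ$.
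\end{proof}

\subsection{Two vanishing lemmas}

Let $\delta\in Z$ be the element with $\gamma(\delta)=\prod_{\alpha>0}\xi(h_\alpha)^2$. Note that $\gamma(\delta)\in\Sigma$. The first lemma is how we reach singular central characters.

\begin{lemma}\label{translation}
Let $Q$ be a $U$-module.
\begin{enumerate}[label=\roman*)]
\item We have $S^+\otimes_ZQ=0$ if and only if $\delta$ is locally nilpotent on $Q$.
\item If $S^+\otimes_Z(Q\otimes V)=0$ for every $V$, then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every regular $W$-orbit contains an antidominant point. So $S^+$ is faithfully flat over $Z[\delta^{-1}]$, which gives i).

Suppose that $Q\neq0$ and that $\delta$ is locally nilpotent on every $Q\otimes V$. After extending scalars and passing to a subquotient, we may assume that the field is algebraically closed and $Q$ is simple. Each $Q\otimes V$ is then finitely generated, so it is killed by a power of $\delta$. The annihilator of $Q\otimes V$ depends only on $\Ann Q$ and $V$. By Theorem \ref{classical} we may therefore take $Q=L(\lambda)$. Choose $V$ with highest weight $\eta$ such that $\lambda+\eta+\rho$ is regular. Then $Q\otimes V$ has a highest weight vector of weight $\lambda+\eta$, and $\chi_{\lambda+\eta}(\delta)\neq0$. This is a contradiction.
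\end{proof}

The second lemma adapts the usual proof that a coherent sheaf with a connection is flat.

\begin{lemma}\label{flat}
Let $Q$ be a $U$-module. Suppose that a left Noetherian $K$-algebra $A$ acts on $Q$ by $U$-endomorphisms and that $Q$ is finitely generated over $A$. Then for $i>0$ the module $H_i(Q)$ is killed by an element of $\Sigma$.
\end{lemma}

\begin{proof}
Let $Y=\Spec K[t_1,\dots,t_d]$ be the big cell centred at the base point, and let $P=\Gamma(Y,\tD\otimes_UQ)$. It is a quotient of $Q[t_1,\dots,t_d]$, so it is a Noetherian $A[t_1,\dots,t_d]$-module. Lifting $\partial/\partial t_j$ to a section of $\cO_Y\otimes\g$ gives an operator $D_j$ on $P$ with $[D_j,t_j]=1$ and $[D_j,t_i]=0$ for $i\neq j$.

Let $P'$ be the $t_j$-power torsion submodule of $P/(t_1,\dots,t_{j-1})P$. It is stable under $D_j$. Being finitely generated, it is killed by some $t_j^k$. If $k>0$, then it is also killed by $[D_j,t_j^k]=kt_j^{k-1}$. Hence $P'=0$. Thus $t_1,\dots,t_d$ is a regular sequence on $P$, and $\Tor_i^{K[t]}(K,P)=0$ for $i>0$.

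By Corollary \ref{resolution}, $\Gamma(Y,\mathcal C_\bullet(Q))$ is a flat $K[t]$-resolution of $\Sigma^{-1}P$. Taking its fibre at the origin and using \eqref{shapiro}, we get $\Sigma^{-1}H_i(Q)=0$ for $i>0$. Finally, $H_i(Q)$ is finitely generated over $A$ and $S$ acts $A$-linearly, so a single element of $\Sigma$ kills it.
\end{proof}

\section{Global sections under analytic induction}\label{secglobal}

Throughout Sections \ref{secglobal}--\ref{secduflo}, $A$ is a left Noetherian invariant completion of $U$.

\subsection{Equivariant modules}

An \emph{equivariant $A$-module} is a finitely generated left $A$-module $M$ with an analytic $G$-action such that $g(am)=(ga)(gm)$. For such $M$, the module $M\otimes V$ is equivariant, with $A$ acting on the first factor and $G$ diagonally. By \ref{B3} and Lemma \ref{analytic}, the equivariant submodules of $M$ are exactly the $A$-submodules stable under $*$.

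\begin{definition}
Let $\HC$ be the category of equivariant $A$-modules that are subquotients of $A\otimes V$ for some $V$.
\end{definition}

This is an abelian category, closed under $-\otimes V$. For $M\in\HC$ we define a further action of $\g$ by
$$x\bullet m=x*m-xm .$$
It commutes with $A$ and satisfies $g(x\bullet m)=(\Ad(g)x)\bullet gm$. On $M\otimes V$ it is the tensor product of the action $\bullet$ on $M$ with the action on $V$. It preserves $M^f$. On $A$ we have $x\bullet a=-ax$. Since left ideals are closed and $U$ is dense, the subobjects of $A$ are precisely the two-sided ideals.

\emph{Whenever we apply a construction from Section \ref{secBB} to $M$ or $M^f$, we use the action $\bullet$.} In particular $H_0(M)=M/\n\bullet M$. This is a finitely generated $A$-module and an analytic $B$-module, and the action of $S$ commutes with both structures. Define
$$E(M)=H_0(M)/(\Sigma\text{-torsion}),\qquad F(M)=\Sigma^{-1}\bigoplus_\nu E(M)_\nu=\Sigma^{-1}\bigoplus_\nu H_0(M)_\nu .$$
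The torsion is an $A$-submodule, so it is closed and is killed by a single element of $\Sigma$. Thus $E(M)$ is again an analytic $B$-module.

\begin{lemma}\label{F}
The functor $F$ is exact on $\HC$, and $F(M)=0$ if and only if $E(M)=0$. Moreover $\bigoplus_\nu E(M)_\nu$ and $F(M)$ are algebraic representations of $B_K$, and their weights are bounded above.
\end{lemma}

\begin{proof}
Exactness follows from Lemma \ref{flat} and the long exact homology sequence. The second claim follows from Lemma \ref{analytic} iii).

The image of $H_0(U\otimes V)=U\otimes_{U(\n)}V$ is dense in $H_0(A\otimes V)$. Hence each weight of $F(A\otimes V)$ is at most some weight of $V$. By exactness the same holds for $F(M)$ whenever $M$ is a subquotient of $A\otimes V$. So each weight vector of $E(M)$ generates a finite dimensional $\bo$-module under $*$, which integrates to $B_K$. Now apply Lemma \ref{analytic} ii).
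\end{proof}

\subsection{The comparison theorem}

For an analytic $B$-module $E$, put
$$\Ind E=\{f\in E\langle G\rangle: f(gb)=b^{-1}f(g)\}.$$
It is an analytic $G$-module under left translation. For $M\in\HC$, sending $m$ to the function $g\mapsto\overline{g^{-1}m}$ gives a $G$-equivariant and $Z$-linear map $M\to\Ind E(M)$.

\begin{theorem}\label{comparison}
For every $M\in\HC$, the induced map $\theta:S^+\otimes_ZM\to\Sigma^{-1}\Ind E(M)$ is bijective.
\end{theorem}

\begin{proof}
The $W$-translates $X_w$ of the big cell cover the $R$-scheme $G/B$. For a non-empty subset $J\subset W$, let $X_J=\bigcap_{w\in J}X_w$ and let $G_J$ be its preimage in $G$. Both are affine, and a section $s:X_J\to G_J$ gives $G_J\cong X_J\times B$. For an analytic $B$-module $E$, restriction along $s$ identifies the $B$-equivariant functions in $E\langle G_J\rangle$ with $E\langle X_J\rangle$. These spaces form a \v Cech complex $\check C(E)$. By Tate's acyclicity theorem \cite[8.2.1]{BGR} and \ref{B1}, we have $H^0\check C(E)=\Ind E$.

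First let $E$ be finite dimensional and algebraic. Let $\check C_{\mathrm{alg}}(E)$ be the \v Cech complex of the associated vector bundle on $X$. By rigid GAGA for the projective variety $X$ \cite{Ko}, the map $\check C_{\mathrm{alg}}(E)\to\check C(E)$ is a quasi-isomorphism, and the cohomology is finite dimensional. By \ref{B1} and \ref{B2} we obtain a quasi-isomorphism
\begin{equation}\label{gaga}
\check C_{\mathrm{alg}}(E)\otimes M\longrightarrow\check C(E)\cotimes M\cong\check C(E\otimes M),\qquad f\otimes m\mapsto\big(g\mapsto f(g)\otimes g^{-1}m\big).
\end{equation}
The second map is bijective because over $X_J$ it is given by the action of $s^{-1}$ on $M\langle X_J\rangle$.

Now take $E=\Lambda^q\bo$ for all $q$, and tensor \eqref{gaga} with $S^+$. Since $g^{-1}((\Ad(g)x)\bullet m)=x\bullet g^{-1}m$, the resulting maps commute with the Chevalley--Eilenberg differentials. We get a morphism of bounded double complexes
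$$\big(\text{\v Cech complex of }\mathcal C_\bullet(M)\big)\longrightarrow\check C(\Lambda^\bullet\bo\otimes M)\otimes S^+ ,$$
which is a quasi-isomorphism on total complexes. By Corollary \ref{resolution}, the source has cohomology $S^+\otimes_ZM$ in degree zero.

In the target, the complex indexed by $J$ is $C_\bullet(M\langle X_J\rangle)$. The differentials of $\Lambda^\bullet\n\otimes M$ are $A$-linear, so they have closed image. By \eqref{shapiro} and \ref{B1}, the homology of $C_\bullet(M\langle X_J\rangle)$ is therefore $\Sigma^{-1}\big(H_i(M)\langle X_J\rangle\big)$. For $i>0$ this vanishes by Lemma \ref{flat}. So the target has cohomology $\Sigma^{-1}\Ind H_0(M)$ in degree zero. By \eqref{gaga}, the resulting isomorphism sends $1\otimes m$ to $g\mapsto\overline{g^{-1}m}$.

Finally, multiplication by some element of $\Sigma$ on $H_0(M)$ factors through $E(M)$. Hence $\Sigma^{-1}\Ind H_0(M)=\Sigma^{-1}\Ind E(M)$.
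\end{proof}

\subsection{Locally finite vectors}

Let $\cF(M)$ be the $G_K$-equivariant quasi-coherent sheaf on $X$ with fibre $F(M)$. Its local sections are the $B$-equivariant regular functions on open subsets of $G_K$ with values in $F(M)$. Write $x*f$ for the derivative of left translation. Using the left $U$-module structure of $F(M)$, set
$$(x\bullet f)(g)=(x*f)(g)-(\Ad(g^{-1})x)f(g).$$
This is a $\g$-action compatible with the $\cO_X$-module structure. If $x=\Ad(g)y$ with $y\in\bo$, then $(x*f)(g)=y*f(g)$, so $(x\bullet f)(g)=y\bullet f(g)$. Thus $\underline\n$ acts by zero and $S$ acts through its action on $F(M)$. In other words, $\cF(M)$ is a $\Sigma^{-1}\tD$-module.

\begin{corollary}\label{algebraic}
For $M\in\HC$, the map $\theta$ restricts to a natural isomorphism of $S^+\otimes_ZU$-modules
$$S^+\otimes_ZM^f\cong\Gamma(X,\cF(M)).$$
\end{corollary}

\begin{proof}
Let $f$ lie in a finite dimensional submodule $V\subset\Ind E(M)$. Evaluation at $1$ is a $B$-equivariant map $V\to E(M)$, and $f(g)=(g^{-1}f)(1)$. So $f$ is a regular function with values in $\bigoplus_\nu E(M)_\nu$. Conversely, every $B$-equivariant regular function with such values is a finite vector. Hence $\Sigma^{-1}(\Ind E(M))^f=\Gamma(X,\cF(M))$.

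Now take finite vectors in Theorem \ref{comparison} and use \eqref{fin}. The map respects $\bullet$ because $g^{-1}(xm)=(\Ad(g^{-1})x)g^{-1}m$.
\end{proof}

\begin{theorem}\label{exact}
The functor $M\mapsto M^f$ is exact on $\HC$, and $M=AM^f$ for every $M\in\HC$.
\end{theorem}

\begin{proof}
The functor is clearly left exact. By Lemma \ref{F}, Proposition \ref{BBfam} and Corollary \ref{algebraic}, the functor $M\mapsto S^+\otimes_ZM^f$ is exact. Let $M\to N$ be surjective, and let $Q$ be the cokernel of $M^f\to N^f$. Applying this exactness to $M\otimes V\to N\otimes V$ gives $S^+\otimes_Z(Q\otimes V)=0$ for every $V$. So $Q=0$ by Lemma \ref{translation}.

Put $N=M/AM^f$. By exactness $N^f=0$, so $(N\otimes V)^f=0$ for every $V$. Corollary \ref{algebraic} and Proposition \ref{BBfam} give $F(N\otimes V)=0$, hence $E(N\otimes V)=0$. By Theorem \ref{comparison} we get $S^+\otimes_Z(N\otimes V)=0$. So $N=0$, again by Lemma \ref{translation}.
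\end{proof}

\section{A controller theorem for all two-sided ideals}\label{seccontrol}

\begin{theorem}\label{control}
The maps $I\mapsto I^f=I\cap A^f$ and $J\mapsto AJ$ are inverse bijections between the ideals of $A$ and the ideals of $A^f$. They preserve inclusions, products and prime ideals.
\end{theorem}

\begin{proof}
An ideal $I$ of $A$ is an object of $\HC$, so $I=AI^f$ by Theorem \ref{exact}.

Let $J$ be an ideal of $A^f$. The left ideal $AJ$ is stable under $\ad\g$, so it is two-sided. As $A$ is left Noetherian, $AJ$ is generated by a finite dimensional $\ad\g$-stable subspace $V\subset J$. The multiplication map $A\otimes V\to AJ$ is a surjection in $\HC$. By Theorem \ref{exact}, $(AJ)^f=A^fV\subset J$, and the reverse inclusion is clear.

Finally, $(AJ)(AJ')=AJJ'$ because $AJ$ is two-sided. A bijection preserving inclusions and products preserves prime ideals.
\end{proof}

It remains to compute $A^f$. Write $\cZ=Z(A)$. By density $\cZ=A^\g$, and this is a commutative Banach algebra. We let it act on all modules through $A$.

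\begin{proposition}\label{finiteness}
The ring $\cZ$ is Noetherian. For $M\in\HC$, each isotypic component of $M^f$ and each weight space $E(M)_\nu$ is a finitely generated $\cZ$-module.
\end{proposition}

\begin{proof}
Let $P$ be a $\cZ$-submodule of $M^\g$, and choose $m_1,\dots,m_k\in P$ generating $AP$. By Theorem \ref{exact} and complete reducibility, the surjection $A^k\to AP$ is surjective on invariants. So $P\subset(AP)^\g=\sum\cZ m_i\subset P$. Thus $M^\g$ is a Noetherian $\cZ$-module. Taking $M=A$ gives the first claim. Replacing $M$ by $M\otimes V^*$ gives the claim about isotypic components.

In particular $M^f$ is countably generated over $\cZ$. By Proposition \ref{BBfam} and Corollary \ref{algebraic} we have $\cF(M)\cong\Delta(M^f)$. Passing to fibres shows that $S^+\otimes M^f\to F(M)$ is surjective. Since $S^+$ has countable dimension over $K$, the $\cZ$-module $F(M)$ is countably generated. So is its submodule $E(M)_\nu$, because $\cZ$ is Noetherian.

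The Banach space $E(M)_\nu$ is therefore a countable union of images of continuous $\cZ$-linear maps $\cZ^j\to E(M)_\nu$. By Baire's theorem one of these images is non-meagre, and by \ref{B2} that map is surjective.
\end{proof}

\begin{theorem}\label{finitepart}
\begin{enumerate}[label=\roman*)]
\item[]
\item We have $A^f=\cZ U$. For every $V$, the image of $1\otimes V$ generates $\bigoplus_\nu E(A\otimes V)_\nu$ over $A^f$.
\item If the image of $Z$ in $A$ is finite dimensional, then $A^f$ is the image of $U$.
\item Every $Z$-finite ideal $I$ of $A$ satisfies $I=A(I\cap U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case i) let $Y=\cZ U$, and in case ii) let $Y$ be the image of $U$. In both cases the image of $(Y\otimes V)_\nu$ is dense in $E(A\otimes V)_\nu$. We claim that it is also closed. In case i) this follows from Proposition \ref{finiteness} and \ref{B3}. In case ii) the image is finite dimensional. Indeed, $U\otimes_{U(\n)}V$ has a finite filtration by shifted copies of $U/U\n$, whose weight spaces are finitely generated over $Z$.

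Hence $Y\otimes V$ maps onto $\bigoplus_\nu E(A\otimes V)_\nu$. So the equivariant morphism $\Delta(Y\otimes V)\to\cF(A\otimes V)$ induced by $\theta$ is surjective on the fibre at the base point, and is therefore surjective. Taking global sections gives
$$S^+\otimes_Z\big((A^f/Y)\otimes V\big)=0$$
for every $V$. Lemma \ref{translation} now yields $A^f=Y$, which proves i) and ii).

For iii), apply ii) and Theorem \ref{control} to the invariant completion $A/A(I\cap Z)$.
\end{proof}

\begin{corollary}\label{annihilators}
Let $\lambda,\mu\in\h^*$ be bounded. Then $\Ann_A\widehat{L(\lambda)}=A\Ann_UL(\lambda)$. Moreover, $\Ann_A\widehat{L(\lambda)}\subset\Ann_A\widehat{L(\mu)}$ if and only if $\Ann_UL(\lambda)\subset\Ann_UL(\mu)$.
\end{corollary}

\begin{proof}
By Lemma \ref{hw}, the ideal $\Ann_A\widehat{L(\lambda)}$ meets $U$ in $\Ann_UL(\lambda)$. In particular it is $Z$-finite, and Theorem \ref{finitepart} iii) applies.
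\end{proof}

\section{Duflo's theorem for prime ideals}\label{secduflo}

We need a faithful module with finite weight spaces, and a valuation on the centre.

\begin{lemma}\label{faithful}
Suppose that $A$ is a prime ring. Then $E(A\otimes V)\neq0$ for some $V$, and every non-zero $E(A\otimes V)$ is a faithful $A$-module.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{translation} and Theorem \ref{comparison}. Suppose that a non-zero ideal $I$ kills $E(A\otimes V)$. Then the injection $F(I\otimes V)\to F(A\otimes V)$ is zero, so $E(I\otimes V)=0$. By Theorem \ref{comparison} and Lemma \ref{translation} i), some power $\delta^k$ kills the finitely generated $A$-module $I\otimes V$ under $\bullet$.

Now $\delta^k$ acts on the free $A$-module $A\otimes V$ as right multiplication by a matrix, and every entry $a$ of this matrix satisfies $Ia=0$. Since $A$ is prime, the matrix is zero. As $\gamma(\delta)\in\Sigma$, we get $E(A\otimes V)=0$.
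\end{proof}

The proof of the next lemma is the minimal seminorm argument of \cite[Theorem 1.2.1]{Ber}.

\begin{lemma}\label{norm}
A commutative Noetherian Banach $K$-algebra $C$ that is a domain admits a continuous injective homomorphism into a complete valued extension of $K$.
\end{lemma}

\begin{proof}
For $f\neq0$, multiplication by $f$ is injective with closed image. So there is $c_f>0$ with $\|fx\|\geq c_f\|x\|$ for all $x$. Consider the power-multiplicative $K$-algebra seminorms $s\leq\|\cdot\|$ such that $s(1)=1$ and $s(fx)\geq c_fs(x)$ for all $f\neq0$ and all $x$. Each of them is a norm, and the spectral seminorm is one of them. The infimum of a chain of them is another, so there is a minimal one $s$.

For $y\neq0$, put $s_y(x)=\lim_ks(xy^k)/s(y)^k$. By \cite[1.3.2]{BGR}, this is a power-multiplicative seminorm with $s_y\leq s$ and $s_y(xy)=s_y(x)s(y)$. It inherits the lower bounds, so $s_y=s$ by minimality. Hence $s$ is multiplicative, and we complete the fraction field of $C$ with respect to $s$.
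\end{proof}

\begin{theorem}\label{duflo}
Let $P$ be a prime ideal of $A$. There are a complete valued extension $L/K$ and a bounded weight $\lambda\in\h_L^*$ such that
$$P=\Ann_A\widehat{L(\lambda)} .$$
If $P$ is $Z$-finite, then $L/K$ can be chosen finite, and both $P$ and $P\cap U$ are primitive. If $P$ contains $\ker\chi_\mu$ for some $\mu\in\h^*$, then we can take $L=K$.
\end{theorem}

\begin{proof}
Replacing $A$ by $A/P$, we may assume that $P=0$. Then $A^f$ is prime by Theorem \ref{control}, and $\cZ$ is a Noetherian Banach domain. Choose a continuous embedding $\iota:\cZ\to L$ as in Lemma \ref{norm}. After a finite extension of $L$, its restriction to $Z$ is $\chi_\mu$ for some $\mu\in\h_L^*$. If $P$ is $Z$-finite, then $\cZ$ is the image of $Z$ by Theorem \ref{finitepart} ii), so $L$ can be chosen as stated.

\emph{A faithful composition factor.} Choose a faithful $E=E(A\otimes V)$ by Lemma \ref{faithful}, and put
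$$N=L\otimes_{\cZ}\bigoplus_\nu E_\nu .$$
The $\cZ$-torsion of $E$ is a finitely generated $A$-module, so it is killed by some non-zero $z\in\cZ$. If $a\in A^f$ kills $N$, then $za$ kills every $E_\nu$, and hence $E$. So $za=0$ and $a=0$. Thus $N$ is a faithful $A^f$-module.

By Lemma \ref{F}, Proposition \ref{finiteness} and Theorem \ref{finitepart}, $N$ is a finitely generated graded $U_L$-module with central character $\chi_\mu$. Its graded pieces are finite dimensional and its degrees are bounded above. So every non-zero graded quotient of $N$ has a homogeneous highest weight vector in a maximal degree. Its weight is linked to $\mu$, hence defined over $L$. This vector generates a module of finite length, all of whose submodules are graded. By Noetherian induction, $N$ has a finite graded composition series whose factors are simple highest weight modules.

The series is stable under $A^f=\cZ U$, and a product of the annihilators of its factors is zero. Since $A^f$ is prime, some factor $L(\lambda)$ is faithful over $A^f$.

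\emph{The weight $\lambda$ is bounded.} The highest weight line of this factor is a subquotient of $L\otimes_\cZ E_\nu$ for some $\nu$. The weight zero subalgebra $A_0$ acts on $E_\nu$ through a continuous map to the finitely generated $\cZ$-module $\End_\cZ(E_\nu)$. The image $D$ of the dense $\cZ$-subalgebra $A_0\cap A^f$ is closed by \ref{B3}, so it is the image of all of $A_0$. The algebra $D$ acts on the highest weight line through a $\cZ$-linear, hence continuous, map $D\to L$. Consider the continuous composite
$$\phi:A\longrightarrow A_0\longrightarrow D\longrightarrow L .$$
For $u\in U$, the value $\phi(u)$ is the coefficient of $v_\lambda$ in $uv_\lambda$. So the $L$-linear extension of $\phi$ to $A_L$ factors through $\widehat{M(\lambda)}$. Since $\phi(1)=1$, the weight $\lambda$ is bounded.

\emph{Conclusion.} An element $z\in\cZ$ acts on $\widehat{M(\lambda)}$ by the scalar $\phi(z)=\iota(z)$. So the $A^f$-module $L(\lambda)\subset\widehat{L(\lambda)}$ is our faithful composition factor. Hence $\Ann_A\widehat{L(\lambda)}$ meets $A^f$ trivially, and it is zero by Theorem \ref{control}.

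Finally, suppose that $L/K$ is finite. Then $\widehat{L(\lambda)}$ is finitely generated over $A$, so it has a simple $A$-module quotient $N'$. It embeds in $\operatorname{Hom}_K(L,N')$, a finite sum of copies of $N'$, so $P=\Ann_AN'$ is primitive. The same argument applied to $L(\lambda)$ shows that $P\cap U$ is primitive.
\end{proof}

\section{Applications and examples}\label{secapplications}

In this section $K$ is discretely valued of mixed characteristic $(0,p)$.

\subsection{Characterisation of the ideals of an affinoid enveloping algebra}

Let $\hS$ be the closure of $S$ in $\hU_n$. It is the Tate algebra of the polydisc $\Lambda_n$. The dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$ preserves $\Lambda_n$, and we write $\hS^W$ for its invariants. The description of the centre in part i) below is due to Ardakov and Wadsley \cite[Theorem C]{AW2}. We include a short proof that works for all $p$.

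\begin{theorem}\label{affinoid}
\begin{enumerate}[label=\roman*)]
\item[]
\item The centre of $\hU_n$ is $\hZ_n\cong\hS^W$.
\item Multiplication gives an isomorphism $\hZ_n\otimes_ZU\cong\hU_n^f$. Hence Theorem \ref{control} is a bijection between the ideals of $\hU_n$ and those of $\hZ_n\otimes_ZU$.
\item The maps $I\mapsto I\cap U$ and $J\mapsto\hU_nJ$ are inverse bijections between the $Z$-finite ideals of $\hU_n$ and the $Z$-finite ideals of $U$ with central characters in $\{\chi_\lambda:\lambda\in\Lambda_n\}$. They preserve primitive ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\hU_n$, which is a domain.

i) By the PBW theorem, $H_0(A)=A/A\n$ is the completed tensor product of the closure of $U(\n^-)$ with $\hS$. It has no $\Sigma$-torsion, so $E(A)=A/A\n$ and $E(A)_0=\hS$. Let $\psi:\cZ\to\hS$ send $z$ to its class. Then $z$ acts on $\widehat{M(\lambda)}$ by the scalar $\psi(z)(\lambda)$.

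The map $\psi$ is injective by Lemma \ref{faithful}. Its image is closed by Proposition \ref{finiteness} and \ref{B3}, so $\psi$ is a homeomorphism onto its image. By Harish-Chandra's theorem $\psi(Z)=S^W$, which is dense in $\hS^W$ by averaging over $W$. It remains to show that $\psi(\cZ)\subset\hS^W$. If $\lambda$ is dominant integral and $\alpha$ is a simple root, then $\widehat{M(\lambda)}$ has a highest weight vector of weight $s_\alpha\cdot\lambda$. So $\psi(z)(\lambda)=\psi(z)(s_\alpha\cdot\lambda)$. The dominant integral weights are Zariski dense in the polydisc \cite[Lemma 4.7]{AW2}, and the claim follows.

ii) The map is surjective by i) and Theorem \ref{finitepart}. By Kostant's theorem, $U$ has a basis $(u_i)$ over $Z$ \cite[8.2.4]{Dix}. Suppose that $\sum z_iu_i=0$ in $A$, with $z_i\in\hZ_n$. For $\lambda\in\Lambda_n\cap\h^*$, the element $\sum\psi(z_i)(\lambda)u_i$ kills $M(\lambda)$. Since $\Ann_UM(\lambda)=U\ker\chi_\lambda$ \cite[8.4.3]{Dix}, all the scalars $\psi(z_i)(\lambda)$ vanish. Hence all $z_i$ vanish.

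iii) Let $\z\subset Z$ be an ideal of finite codimension. The ring $\hS/\z\hS$ is the product of the local factors of $S/\z S$ at the points of $\Lambda_n$. Taking $W$-invariants, we see that $\hZ_n/\z\hZ_n$ is the product of the local factors of $Z/\z$ at the characters $\chi_\lambda$ with $\lambda\in\Lambda_n$.

If $\z=I\cap Z$ for an ideal $I$ of $A$, then $Z/\z\to\hZ_n/\z\hZ_n$ is injective, so $Z/\z$ has no other local factors. Whenever $Z/\z$ has no other local factors, part ii) gives $A^f/A^f\z=U/U\z$. The bijections now follow from Theorem \ref{control}, and they preserve prime ideals. By Theorem \ref{duflo}, the prime ideals on both sides are primitive.
\end{proof}

In particular, $\Ann\widehat{M(\lambda)}=\hU_n\ker\chi_\lambda$ for every $\lambda\in\Lambda_n\cap\h^*$ and every $p$. For very good $p$ this is \cite[Theorem 4.6]{AW2}.

\subsection{Two limit algebras}

Let $\hU_\infty=\varprojlim_n\hU_n$ be the Arens--Michael envelope of $U$, and let $D^\dagger=\varinjlim_m\widehat D^{(m)}$ be the crystalline distribution algebra of \cite{HS}.

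\begin{corollary}
Every ideal of $D^\dagger$ is generated by its $\ad\g$-finite elements, and a $Z$-finite one is generated by its intersection with $U$. Every closed ideal of $\hU_\infty$ is the closure of its $\ad\g$-finite elements.
\end{corollary}

\begin{proof}
For $D^\dagger$, apply Theorems \ref{control} and \ref{finitepart} to the preimage of the ideal in each $\widehat D^{(m)}$.

Let $I\subset\hU_\infty$ be a closed ideal and let $I_n$ be its closure in $\hU_n$, so that $I=\varprojlim I_n$. The left ideal $\hU_nI_{n+1}^f$ is closed and contains $I_{n+1}$, so it equals $I_n$. Theorems \ref{control} and \ref{affinoid} give $I_n^f=\hZ_nI_{n+1}^f$. For each simple $V$, the $V$-isotypic components of the $I_n^f$ are Banach spaces by Proposition \ref{finiteness}. As $Z$ is dense in $\hZ_n$, the transition maps between them have dense image. By the topological Mittag-Leffler theorem, their inverse limit is dense in each of them. So $I^f$ is dense in every $I_n$, and hence in $I$.
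\end{proof}

\subsection{The hypotheses are needed}

Let $G=SL_2$ and let $p$ be odd. Let $e,h,f$ be the standard basis of $\g_R$, and put $\Omega=(h+1)^2+4fe$. We identify a weight with its value on $h$.

\begin{example}[Without invariance]\label{ex1}
Let $A$ be the affinoid enveloping algebra of the Lie lattice $R\pi e+R\pi^2h+R\pi f$. It is Noetherian. The torus $T$ acts analytically on it, which is all that Lemma \ref{hw} uses. Put $c=\pi^{-2}$ and $\lambda_\pm=\pm c-1$. These weights are bounded, by the PBW theorem, and the Verma modules $M(\lambda_\pm)$ are simple. So the two primitive ideals $P_\pm=\Ann_A\widehat{L(\lambda_\pm)}$ both meet $U$ in $U(\Omega-c^2)$.

Since $\|fe/c^2\|<1$, the binomial series defines an element
$$a=(h+1)/c-(1-4fe/c^2)^{1/2}\in A .$$
On $f^kv_{\lambda_\pm}$, the first term acts by $\pm1-2k/c$ and the square root acts by $1\mp2k/c$. So $a\in P_+$ and $a\notin P_-$. Thus $P_+$ is not generated by $P_+\cap U$.
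\end{example}

\begin{example}[Without the Noetherian condition]\label{ex2}
The elements $\Omega^kf^ih^je^l$ with $il=0$ form an $R$-basis of $U(\g_R)$; call $k$ the index of such an element. Declare them orthogonal, of norm $2^{-k^2}$, and let $A$ be the completion of $U$. A product of basis elements of indices $k$ and $k'$ is an $R$-linear combination of basis elements of index at least $k+k'$. The adjoint coaction is integral and does not lower the index. So $A$ is an invariant completion.

The filtration of $A$ by the index is separated, and its graded ring is a polynomial ring over the domain $\hU_0/\Omega\hU_0$. Hence $0$ is a closed prime ideal of $A$. The non-zero central element $\Omega$ satisfies $\|\Omega^k\|^{1/k}\to0$, so it acts by the scalar $0$ on every $\widehat{L(\lambda)}$, over every complete extension of $K$. Therefore $0$ is not the annihilator of any of these modules.
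\end{example}

\end{document}
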